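# Dilogarithm bounds for the Borel class of a complex simple Lie group

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. Invariant cocycles on the flag variety. 3. Proof of the bounds. 4. The limits of the method.

## 1 Introduction

**1.** This paper expresses the degree three Borel class of an arbitrary complex simple Lie group as an alternated sum of dilogarithms, one for each pair of matching letters in two reduced words. It follows that the Gromov norm of this class is less than $3/2$ times its expected value.

For the types $D_4$, $D_5$, $F_4$, $E_6$, $E_7$, $E_8$ this improves the best bound I know of, in the last case by a factor of more than $23$. The exact value of the norm in these types is not determined here: Conjecture 1.1 below remains open.

**2. The Borel class.** Let
$$D(z)=\operatorname{Im}\mathrm{Li}_2(z)+\arg(1-z)\log|z|$$
be the Bloch–Wigner dilogarithm. Denote by $V(x_0,x_1,x_2,x_3)$ the signed volume of the ideal hyperbolic tetrahedron with vertices $x_a\in\mathbb P^1(\mathbb C)$, so that $V(\infty,0,1,z)=D(z)$. The maximum of $|D|$ is $v_3=D(e^{i\pi/3})$.

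Let $G$ be a simply connected complex simple Lie group. Its continuous cohomology $H^3_c(G,\mathbb R)$ is one-dimensional. The *Borel class* $\beta_G$ is the generator whose restriction to the subgroup $SL_2(\mathbb C)$ of a long root is the class of $V$. By van Est's theorem, a homomorphism $\pi:G\to G'$ of Dynkin index $d_\pi$ satisfies
$$\pi^*\beta_{G'}=d_\pi\,\beta_G. \tag{1}$$

The *Gromov norm* $\|\beta_G\|$ is the infimum of the sup norms of the continuous cocycles representing $\beta_G$. It does not increase under pull-back, and $\|\beta_{SL_2}\|=v_3$ by the theorem of Gromov and Thurston [Gr].

Let $I_G$ be the Dynkin index of the principal homomorphism $SL_2(\mathbb C)\to G$. By (1),
$$\|\beta_G\|\ \ge\ I_G\,v_3. \tag{2}$$
For a simply laced group of rank $r$ and Coxeter number $h$ one has $I_G=rh(h+1)/6$. For $F_4$ one has $I_G=156$ ([Dy]).

**3. Earlier results.** Bucher, Burger and Iozzi [BBI] proved that
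$$\|\beta_{SL_n}\|=\frac{n(n^2-1)}6\,v_3, \tag{3}$$
using Goncharov's cocycle on configurations of flags [G]. So a nontrivial representation $\pi:G\to SL_n(\mathbb C)$ gives
$$\|\beta_G\|\ \le\ \frac{n(n^2-1)}{6\,d_\pi}\,v_3. \tag{4}$$

The bounds (2) and (4) agree when $\pi$ stays irreducible on the principal $SL_2$. This covers the types $A$, $B$, $C$ and $G_2$. De la Cruz Mengual [DM] recorded the values in types $B$ and $C$, and left type $D$ open with a conjecture. The expected answer in every type is the following.

**Conjecture 1.1.** *One has $\|\beta_G\|=I_G\,v_3$.*

The statement of the results needs two definitions.

**4. Galleries and cross-ratios.** Fix opposite Borel subgroups $B,B^-$ with $T=B\cap B^-$. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\varphi_i:SL_2(\mathbb C)\to G$ the corresponding homomorphisms. Put
$$x_i(t)=\varphi_i\begin{pmatrix}1&t\\0&1\end{pmatrix}\in B,\qquad y_i(t)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix}\in B^-.$$
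The Dynkin index of $\varphi_i$ is $\kappa_i=|\theta|^2/|\alpha_i|^2$, where $\theta$ is a long root. Let $w_0$ be the longest element of the Weyl group and $N$ its length. Define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$.

A *flag* is a Borel subgroup. The variety of flags is $\mathcal B$, and $gF$ denotes the conjugate of $F$ by $g$. Two flags are *opposite* if they form a pair $(gB,gB^-)$. An *$i$-panel* is a $G$-translate of the projective line $\varphi_i(SL_2)B\subset\mathcal B$.

Let $\mathbf i=(i_1,\dots,i_N)$ be a reduced word for $w_0$. It joins opposite flags $F_0=gB$ and $F_1=gB^-$ by the *gallery*
$$E_a=g\,s_{i_1}\cdots s_{i_a}B,\qquad 0\le a\le N .$$
The gallery depends only on $(F_0,F_1)$ and $\mathbf i$, because $g$ is unique up to right multiplication by $T$. The flags $E_{a-1},E_a$ are distinct and lie in an $i_a$-panel.

Now let $E,E_+$ be distinct flags in an $i$-panel, and $E',E'_+$ distinct flags in a $j$-panel. Suppose that each of $E,E_+$ is opposite to each of $E',E'_+$. Call such a quadruple *elementary of type $(i,j)$*. By Lemma 2.1 it is $G$-equivalent to
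$$\bigl(B,\ y_i(s)B,\ B^-,\ x_{j^*}(t)B^-\bigr),\qquad s,t\in\mathbb C^*. \tag{5}$$
This form is unique up to the action of $T$. So for $j^*=i$ we may define the *cross-ratio*
$$z(E,E_+,E',E'_+):=1-st .$$

Let $\mathbf i,\mathbf j$ be reduced words for $w_0$. For a generic quadruple of flags, let $(E_a)$ be the $\mathbf i$-gallery from $F_0$ to $F_1$ and $(E'_b)$ the $\mathbf j$-gallery from $F_2$ to $F_3$. Put
$$S_{\mathbf i,\mathbf j}(F_0,F_1,F_2,F_3):=\sum_{a,b\,:\ i_a=j_b^*}\kappa_{i_a}\,D\bigl(z(E_{a-1},E_a,E'_{b-1},E'_b)\bigr). \tag{6}$$
Write $\operatorname{Alt}$ for the signed average over all permutations of the arguments.

**Theorem 1.2.** *For any two reduced words $\mathbf i,\mathbf j$ for $w_0$, the function $\operatorname{Alt}S_{\mathbf i,\mathbf j}$ is a $G$-invariant cocycle in $L^\infty(\mathcal B^4)$ representing $\beta_G$. Its class in continuous bounded cohomology does not depend on the words.*

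**5. Bounds for the norm.** Let $n_i(\mathbf i)$ be the number of occurrences of the letter $i$ in $\mathbf i$.

**Theorem 1.3.** *For any two reduced words for $w_0$,*
$$\|\beta_G\|\ \le\ v_3\sum_{i=1}^r\kappa_i\,n_i(\mathbf i)\,n_{i^*}(\mathbf j). \tag{7}$$
*If $h$ is even, then $\|\beta_G\|\le U_G\,v_3$, where $U_G:=\frac{h^2}{4}\sum_i\kappa_i$. For every $G$,*
$$I_G\,v_3\ \le\ \|\beta_G\|\ <\ \tfrac32\,I_G\,v_3 .$$

The table compares the bounds for $\|\beta_G\|/v_3$. Its last row uses the smallest representation of $G$.

| Type | $D_4$ | $D_5$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| Lower bound $I_G$ | 28 | 60 | 156 | 156 | 399 | 1240 |
| New upper bound $U_G$ | 36 | 80 | 216 | 216 | 567 | 1800 |
| Upper bound (4) | 42 | $82\frac12$ | $487\frac12$ | 546 | $2438\frac13$ | $42368\frac{11}{15}$ |

For $D_r$ with $r\ge6$, the bound (4) is the better one.

Let $M$ be a closed oriented $3$-manifold with simplicial volume $\|M\|$. The volume of a representation $\rho:\pi_1(M)\to G$ is $\operatorname{Vol}(\rho):=\langle\rho^*\beta_G,[M]\rangle$.

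**Theorem 1.4.** *Suppose that $h$ is even. Then $|\operatorname{Vol}(\rho)|\le U_G\,v_3\,\|M\|$ for every $\rho$. If $M$ is hyperbolic, then*
$$|\operatorname{Vol}(\rho)|\ \le\ U_G\operatorname{Vol}(M).$$

For comparison, the principal representation of a hyperbolic manifold has volume $I_G\operatorname{Vol}(M)$.

**Remark.** Dilogarithm cocycles for all $G$ were constructed by Goncharov and Kislinskyi [GK], using cluster coordinates on configurations of flags ([FG], [Le], [GS]). The pairing of letters in (6) is familiar from that theory: it indexes the mutations in a flip, see [Ip], [GS] and, for Coxeter words, [Gi]. A cluster cocycle also has terms that change coordinates on the faces of the tetrahedron. The point of Theorem 1.2 is that after alternation the face terms amount to the coboundary of a bounded cochain, so they do not enter the estimate. The proof uses no cluster coordinates.

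**6. The structure of the paper.** Chapter 2 reduces an arbitrary alternating invariant $3$-cocycle on $\mathcal B$ to its restrictions to panels. Chapter 3 applies this to the cocycle of [BBI] and proves Theorems 1.2–1.4. Chapter 4 shows that no choice of words in (7) proves Conjecture 1.1 for $D_4$.

## 2 Invariant cocycles on the flag variety

In this chapter $c:\mathcal B^4\to\mathbb R$ is any alternating $G$-invariant function such that
$$\delta c(F_0,\dots,F_4):=\sum_{a=0}^4(-1)^a\,c(F_0,\dots,\widehat F_a,\dots,F_4)=0$$
for **all** flags $F_0,\dots,F_4$. Degenerate configurations are essential in what follows.

**1. Elementary quadruples.** Define $SL_2(\mathbb C)$-equivariant maps $p_i,p_i':\mathbb P^1\to\mathcal B$ by
$$p_i(g\cdot\infty)=\varphi_i(g)B,\qquad p_i'(g\cdot0)=\varphi_i(g)B^- .$$
Thus $y_i(s)B=p_i(1/s)$ and $x_i(t)B^-=p_i'(t)$.

The image of $p_i$ is the $i$-panel through $B$. Since $B^-=w_0B$, and $w_0$ conjugates $\varphi_j(SL_2)$ to $\varphi_{j^*}(SL_2)$, the $j$-panel through $B^-$ is the image of $p'_{j^*}$.

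**Lemma 2.1.** *An elementary quadruple of type $(i,j)$ is $G$-equivalent to one of the form (5). If $j^*=i$, then $st\neq1$.*

**Proof.** Move $(E,E')$ to $(B,B^-)$. The $i$-panel through $B$ consists of the flags $y_i(s)B$ and the flag $p_i(0)=s_iB$. The last one is not opposite to $B^-$. Hence $E_+=y_i(s)B$, and $s\ne0$ because $E_+\ne E$. In the same way $E'_+=x_{j^*}(t)B^-$ with $t\neq0$.

Suppose that $j^*=i$ and $st=1$. Then $(E_+,E'_+)=(p_i(t),p_i'(t))$. This pair is equivalent to $(p_i(0),p_i'(0))=(s_iB,B^-)$, which is not opposite. This is a contradiction. $\square$

**2. Panels whose types do not match.**

**Lemma 2.2.** *If $j^*\ne i$, then $c$ vanishes on the elementary quadruples of type $(i,j)$.*

**Proof.** Put $k=j^*$ and use the form (5). Since $\alpha_k-\alpha_i$ is neither zero nor a root, $x_k(t)$ commutes with $y_i(s)$. Choose $\tau\in T$ with $\alpha_i(\tau)=-1$ and $\alpha_k(\tau)=1$, and let $g=y_i(s)\tau$. Then
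$$gB=y_i(s)B,\qquad g\,y_i(s)B=y_i(s)y_i(-s)B=B,$$
$$gB^-=B^-,\qquad g\,x_k(t)B^-=x_k(t)y_i(s)B^-=x_k(t)B^- .$$
So $g$ exchanges the first two flags and fixes the other two. Since $c$ is invariant and alternating, its value is zero. $\square$

**3. Panels whose types match.** Let $c_i$ be the pull-back of $c$ to $(\mathbb P^1)^4$ by $p_i$.

**Lemma 2.3.** *If $j^*=i$, then the value of $c$ on the quadruple (5) is $c_i(\infty,1/s,0,t)$.*

**Proof.** Write $p^0=p_i$ and $p^1=p_i'$. For distinct points $x,y,y'\in\mathbb P^1$ and $\varepsilon,\varepsilon'\in\{0,1\}$, consider
$$c\bigl(p^0(x),\,p^1(x),\,p^{\varepsilon}(y),\,p^{\varepsilon'}(y')\bigr).$$
The group $SL_2(\mathbb C)$ is transitive on triples of distinct points, so this number depends only on $(\varepsilon,\varepsilon')$. Since $c$ is alternating, it changes sign when $\varepsilon$ and $\varepsilon'$ are exchanged. It therefore equals $(\varepsilon'-\varepsilon)\lambda$ for a constant $\lambda$.

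Let $x,y_1,y_2,y_3$ be distinct, and put $Y_m=p^{\varepsilon_m}(y_m)$. The cocycle identity for $(p^0(x),p^1(x),Y_1,Y_2,Y_3)$ gives
$$c(p^0(x),Y_1,Y_2,Y_3)-c(p^1(x),Y_1,Y_2,Y_3)=\bigl[(\varepsilon_3-\varepsilon_2)-(\varepsilon_3-\varepsilon_1)+(\varepsilon_2-\varepsilon_1)\bigr]\lambda=0 .$$
By alternation the same holds in each argument. So, over four distinct points of $\mathbb P^1$, replacing $p^1$ by $p^0$ in any argument does not change $c$.

The quadruple (5) is $(p^0(\infty),p^0(1/s),p^1(0),p^1(t))$. Its four points are distinct by Lemma 2.1, and the lemma follows. $\square$

**4. Summation along two galleries.** Let $F_0,F_1$ be opposite flags with $\mathbf i$-gallery $(E_a)$. For any flag $X$ put
$$u_{\mathbf i}(F_0,F_1,X):=\sum_{a=1}^N c(E_0,E_{a-1},E_a,X).$$
This function is $G$-invariant. It is bounded and Borel if $c$ is.

The cocycle identity for $(E_0,E_{a-1},E_a,X,Y)$ reads
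$$c(E_{a-1},E_a,X,Y)=c(E_0,E_a,X,Y)-c(E_0,E_{a-1},X,Y)+c(E_0,E_{a-1},E_a,Y)-c(E_0,E_{a-1},E_a,X).$$
Sum it over $a$ and use $c(E_0,E_0,X,Y)=0$. For all flags $X,Y$ we get
$$\sum_a c(E_{a-1},E_a,X,Y)=c(F_0,F_1,X,Y)+u_{\mathbf i}(F_0,F_1,Y)-u_{\mathbf i}(F_0,F_1,X). \tag{8}$$

Call $(F_0,F_1,F_2,F_3)$ *generic* if the flags are pairwise opposite and, for every ordering of them, each $E_a$ is opposite to each $E'_b$.

Generic quadruples form a nonempty Zariski open set. Indeed, there are finitely many conditions and each is open. Each is also nonempty, as one sees by moving the second pair of flags by a general element of $G$. Finally, $\mathcal B^4$ is irreducible.

For a generic quadruple put
$$S_c(F_0,F_1,F_2,F_3):=\sum_{a,b=1}^N c(E_{a-1},E_a,E'_{b-1},E'_b). \tag{9}$$
Each term is the value of $c$ on an elementary quadruple, of type $(i_a,j_b)$.

**Proposition 2.4.** *On generic quadruples,*
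$$\operatorname{Alt}S_c=c+\tfrac12\,\delta\operatorname{Alt}(u_{\mathbf i}+u_{\mathbf j}).$$

**Proof.** Apply (8) with $(X,Y)=(E'_{b-1},E'_b)$ and sum over $b$. The terms in $u_{\mathbf i}$ telescope, so
$$S_c=\sum_b c(F_0,F_1,E'_{b-1},E'_b)+u_{\mathbf i}(F_0,F_1,F_3)-u_{\mathbf i}(F_0,F_1,F_2).$$
Exchanging the first pair of arguments with the second is an even permutation. So (8), applied to the second gallery with $(X,Y)=(F_0,F_1)$, evaluates the remaining sum:
$$S_c=c(F_0,F_1,F_2,F_3)+u_{\mathbf i}(F_0,F_1,F_3)-u_{\mathbf i}(F_0,F_1,F_2)+u_{\mathbf j}(F_2,F_3,F_1)-u_{\mathbf j}(F_2,F_3,F_0). \tag{10}$$

For a function $u$ of three flags,
$$\delta u=u(F_1,F_2,F_3)-u(F_0,F_2,F_3)+u(F_0,F_1,F_3)-u(F_0,F_1,F_2).$$
Each of these four signed terms has alternation $\frac14\delta\operatorname{Alt}u$. Up to cyclic permutations of their three arguments, the last four terms of (10) are of this form, with the same signs. Alternating (10) proves the proposition. $\square$

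## 3 Proof of the bounds

**1. The results used.** The proof relies on three published facts.

(a) *([BBI].)* On quadruples of complete flags in $\mathbb C^n$ there is a bounded, Borel, alternating, $GL_n(\mathbb C)$-invariant function $B_n$ which satisfies the cocycle identity everywhere. For a flag $\mathcal F$, the group cocycle $B_n(g_0\mathcal F,\dots,g_3\mathcal F)$ represents $\beta_{SL_n}$.

(b) *(Bloch [Bl]; see also [BM].)* A measurable alternating $SL_2(\mathbb C)$-invariant $3$-cocycle on $\mathbb P^1(\mathbb C)$ agrees almost everywhere with a constant multiple of $V$.

(c) *([Mo], §7.5.)* The complex $L^\infty(G^{\bullet+1})^G$ computes the continuous bounded cohomology of $G$, together with its seminorm.

In (c), a function on $\mathcal B^{k+1}$ is regarded as a function on $G^{k+1}$ through $g\mapsto gB$.

**2. The cocycle and its restrictions to panels.** Choose a nontrivial representation $\pi:G\to SL_n(\mathbb C)$. By the Lie–Kolchin theorem, $\pi(B)$ fixes a complete flag $\mathcal F$. Put
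$$c(g_0B,\dots,g_3B):=d_\pi^{-1}B_n\bigl(\pi(g_0)\mathcal F,\dots,\pi(g_3)\mathcal F\bigr).$$
By (a), the function $c$ is bounded and Borel and satisfies the hypotheses of Chapter 2. By (1), it represents $\beta_G$.

**Lemma 3.1.** *One has $c_i=\kappa_iV$ on all quadruples of distinct points.*

**Proof.** By (b), $c_i=\mu V$ almost everywhere for a constant $\mu$. The cocycle $c_i$ represents $\varphi_i^*\beta_G=\kappa_i\beta_{SL_2}$. Hence $\mu=\kappa_i$.

On quadruples of distinct points, the cocycle $f=c_i-\kappa_iV$ depends only on the cross-ratio. It vanishes for all cross-ratios outside a null set. Fix distinct points $x_0,\dots,x_3$. For almost every $y$, all four values $f(y,x_0,\dots,\widehat x_a,\dots,x_3)$ are then zero. The cocycle identity for $(y,x_0,\dots,x_3)$ gives $f(x_0,\dots,x_3)=0$. $\square$

**3. Proof of Theorem 1.2.** Consider a term of (9). If $i_a\ne j_b^*$, it vanishes by Lemma 2.2. If $i_a=j_b^*=i$, then Lemmas 2.3 and 3.1 show that it equals
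$$\kappa_iV(\infty,1/s,0,t)=\kappa_iV(\infty,0,1,1-st)=\kappa_iD(1-st).$$
The first equality comes from the projective transformation $x\mapsto1-sx$.

Therefore $S_c=S_{\mathbf i,\mathbf j}$ on generic quadruples. By Proposition 2.4,
$$\operatorname{Alt}S_{\mathbf i,\mathbf j}=c+\tfrac12\,\delta\operatorname{Alt}(u_{\mathbf i}+u_{\mathbf j})$$
almost everywhere. The cochain $\operatorname{Alt}(u_{\mathbf i}+u_{\mathbf j})$ is bounded, Borel and invariant. So $\operatorname{Alt}S_{\mathbf i,\mathbf j}$ is a cocycle, and by (c) it has the same bounded class as $c$, whatever the words are. $\square$

**4. Proof of Theorem 1.3.** The sum (6) has $n_i(\mathbf i)\,n_{i^*}(\mathbf j)$ terms with $i_a=i$. Each has absolute value at most $\kappa_iv_3$. Alternation does not increase the sup norm. So Theorem 1.2 and (c) give (7), even for the seminorm of the bounded class of $c$.

Suppose that $h$ is even. Split the Dynkin diagram into two sets of pairwise non-adjacent vertices. Let $\sigma_+$ and $\sigma_-$ be the products of the simple reflections in these sets. Then $w_0=(\sigma_+\sigma_-)^{h/2}$ ([Bo], Ch. V, §6, Exercise 2). This expression has $rh/2=N$ letters, so it is reduced, and each letter occurs $h/2$ times. Using it for both words in (7) gives $\|\beta_G\|\le U_Gv_3$.

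It remains to compare $U_G$ with $I_G$. In types $A$, $B$, $C$ and $G_2$ one already has $\|\beta_G\|=I_Gv_3$ by (2) and (4). In types $D$ and $E$, the number $h$ is even and all $\kappa_i$ equal $1$. Hence
$$\frac{U_G}{I_G}=\frac{rh^2/4}{rh(h+1)/6}=\frac32\cdot\frac h{h+1}<\frac32 .$$
In type $F_4$ one has $h=12$ and $\sum_i\kappa_i=6$, so $U_G=216<\frac32\cdot156$. The lower bound is (2). $\square$

**5. Proof of Theorem 1.4.** Pull back a bounded representative of $\beta_G$ to $M$ and evaluate it on a real fundamental cycle. Taking infima over representatives and cycles gives
$$|\operatorname{Vol}(\rho)|\le\|\beta_G\|\cdot\|M\|.$$
For hyperbolic $M$ one has $v_3\|M\|=\operatorname{Vol}(M)$ ([Gr]). Now apply Theorem 1.3. $\square$

## 4 The limits of the method

For $SL_n$, take both words equal to $(1)(2,1)\cdots(n-1,\dots,1)$. The letter $i$ occurs $n-i$ times, and $i^*=n-i$. The right-hand side of (7) is then $v_3\sum_i i(n-i)$, which is the exact value (3). For $D_4$ no choice of words gives the conjectured value $28\,v_3$.

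**Proposition 4.1.** *In type $D_4$, the minimum of the right-hand side of (7) is $36\,v_3$.*

**Proof.** Here $w_0=-1$, so $i^*=i$, and every cyclic shift of a reduced word for $w_0$ is again such a word. Let a reduced word contain the central letter $m$ times and the three end letters $e_1,e_2,e_3$ times. Then $m+e_1+e_2+e_3=12$.

First, $e_k\ge2$. Let $\alpha$ be the simple root of the $k$-th end vertex and $\omega$ its fundamental weight. If $e_k\le1$, then $\alpha$ has coefficient at most $1$ in $\omega-w_0\omega$. But $\omega-w_0\omega=2\omega$, in which its coefficient is $2$.

Second, $e_k\le m$. An end letter commutes with the other two, so the central letter must occur between any two cyclically consecutive occurrences of it. In particular $m\ge3$.

Use primes for the second word. If $m=3$, then all $e_k=3$, and the sum in (7) is $3\cdot12=36$. The same holds if $m'=3$. If $m,m'\ge4$, then
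$$mm'+\sum_ke_ke'_k=32+(m-2)(m'-2)+\sum_k(e_k-2)(e'_k-2)\ \ge\ 36 .$$
The word in §3.4 attains $36$. $\square$

A proof of Conjecture 1.1 for $D_4$ therefore needs either a different representative of $\beta_G$, or an estimate that uses relations among the cross-ratios in (6).
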